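\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\calh}{\mathcal H}
\newcommand{\cals}{\mathcal S}
\newcommand{\call}{\mathcal L}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\pagestyle{plain}

\title{Decrease of bounded holomorphic functions along an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for each sequence in the unit disk, the rates of decrease along it which force a bounded holomorphic function to vanish identically. This solves a problem posed by Pau and Thomas, who had treated certain classes of separated sequences. On a separated sequence, the bound $|f|\le e^{-\psi}$ forces $f\equiv0$ exactly when there is a non-Blaschke subsequence over which the sums of $1/\psi$ in Stolz angles are bounded. Without separation, Stolz angles give way to the Poisson kernel, and we find the precise amount of clustering at which this happens. The criterion comes from a two-sided estimate, with absolute constants, which holds for any function $\psi\ge1$ on any subset of the disk.
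\end{abstract}

\maketitle

\section{Definitions and previous results}

Let $E$ be a subset of the unit disk $\D$. We ask how small a nontrivial function in $H^\infty$ can be on $E$. The answer is the same for the Nevanlinna class, whose elements are quotients of functions in the unit ball of $H^\infty$.

\begin{definition}
A function $\psi:E\to[0,\infty)$ is \emph{essential on $E$} if the only $f\in H^\infty$ with $|f|\le e^{-\psi}$ on $E$ is $f\equiv0$.
\end{definition}

We may raise $f$ to a power, or multiply it by a constant or a finite Blaschke product. So the property is unaffected if we multiply $\psi$ by a positive constant, or remove from $E$ a finite set or a set where $\psi$ is bounded. It is also unaffected if we replace $\psi$ by $\max(\psi,1)$, and \emph{we assume from now on that $\psi\ge1$}.

The classical case is the radial one. Let $g:[0,1)\to(0,1/e]$ be nonincreasing and tend to $0$ at $1$, and put
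\[
\psi_g(z):=\log\frac1{g(|z|)},\qquad \tg(n):=\log\frac1{g(1-2^{-n})}.
\]
One calls $g$ an \emph{essential minorant} for a class of sequences if $\psi_g$ is essential on every member of the class.

Sequences will consist of distinct points with moduli tending to $1$, and are identified with subsets of $\D$. We write
\[
d(z):=1-|z|,\qquad \rho(z,w):=\Bigl|\frac{z-w}{1-\bar wz}\Bigr|.
\]
A sequence $a$ is \emph{Blaschke} if $\sum_{z\in a}d(z)<\infty$, and \emph{separated} if the $\rho$-distances between its points are bounded below. A point $z$ is of \emph{generation} $n$ if $2^{-n-1}<d(z)\le2^{-n}$. For $\alpha>0$ and $\zeta\in\T$, consider the Stolz angle and the counting functions
\begin{gather*}
\Gamma_\alpha(\zeta):=\{z\in\D:|\zeta-z|<(1+\alpha)d(z)\},\\
\phi_a(\zeta):=\#\bigl(a\cap\Gamma_\alpha(\zeta)\bigr),\qquad m_a(n):=|\{\phi_a\ge n\}|.
\end{gather*}

The first two results below are due to Hayman \cite{Ha} and to Lyubarskii and Seip \cite{LS}, respectively.

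\begin{theorem*}[A]
There is no nontrivial $f\in H^\infty$ tending to $0$ along $a$ if and only if the non-tangential limit points of $a$ form a set of positive length.
\end{theorem*}

\begin{theorem*}[B]
The function $g$ is an essential minorant for the class of separated non-Blaschke sequences if and only if $\sum_n1/\tg(n)<\infty$.
\end{theorem*}

Pau and Thomas \cite[Theorem 1]{PT} interpolated between these. Given nonincreasing nonnegative sequences $\{v_n\}$, $\{w_n\}$ with divergent sums, let $\cals_w$ be the class of separated sequences with $\sum_n w_nm_a(n)=\infty$, and $\call_v$ the class of those with $\liminf_n m_a(n)/v_n>0$.

\begin{theorem*}[C]
\begin{enumerate}
\item The function $g$ is an essential minorant for $\cals_w$ if and only if $\sum_n w_n/\tg(n)<\infty$.
\item It is one for $\call_v$ if and only if $\limsup_{n\notin J}\tg([n/C])v_n=\infty$ for every positive integer $C$ and every set $J$ with $\sum_{n\in J}v_n<\infty$.
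\end{enumerate}
\end{theorem*}

These theorems describe the worst member of a class. In the last section of \cite{PT}, the authors pose the problem of finding the essential minorants of one given sequence, and suggest that it may have no manageable answer.

Sufficient conditions for uniqueness, some of them without separation, are given in \cite{Kh}, \cite{Da}, \cite{Ha} and in the survey \cite{EE}. Eiderman and Thomas \cite{ET} obtained conditions in terms of the number and spacing of the points of each generation, and showed that they are sharp over the corresponding classes. Korenblum spaces are treated in \cite{BL}.

For \emph{zero-free} functions, the question is whether $\psi$ has a harmonic majorant. Hartmann, Massaneda, Nicolau and Thomas \cite{HMNT} proved that it does if and only if $\psi$ is integrable against all positive measures with bounded Poisson balayage. Borichev, Nicolau and Thomas \cite{BNT} reduced that question to one on superharmonic majorants, and solved its dyadic model. In our problem, $f$ may also be small because of its zeros, and the two mechanisms have to be weighed against each other.

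\section{The main theorem}

We use the two kernels
\[
k_z(\zeta):=\frac{d(z)^2}{|\zeta-z|^2},\qquad
\ell(z,w):=\log^+\frac1{2\rho(z,w)}.
\]
Given a set $c\subset\D$ and a constant $K$, consider the conditions
\begin{align}
\sum_{z\in c}\frac{k_z(\zeta)}{\psi(z)}&\le K &&\text{for all }\zeta\in\T,\tag{P}\label{P}\\
\sum_{z\in c\cap\Gamma_\alpha(\zeta)}\frac1{\psi(z)}&\le K&&\text{for all }\zeta\in\T,\tag{$\Gamma$}\label{G}\\
\sum_{w\in c\setminus\{z\}}\ell(z,w)&\le K\psi(z)&&\text{for all }z\in c.\tag{S}\label{S}
\end{align}
Since $k_z(\zeta)\ge(1+\alpha)^{-2}$ for $z\in\Gamma_\alpha(\zeta)$, condition \eqref{P} implies \eqref{G}, with another constant. Condition \eqref{S} is a weak form of separation, and holds for any separated sequence.

\begin{theorem}\label{main}
Let $a$ be a sequence in $\D$, and $\psi:a\to[1,\infty)$.
\begin{enumerate}
\item The function $\psi$ is essential on $a$ if and only if $a$ has a non-Blaschke subsequence $c$ which satisfies \eqref{P} and \eqref{S} for some $K$.
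\item Suppose that $a$ is separated, and fix any $\alpha>0$. Then $\psi$ is essential on $a$ if and only if $a$ has a non-Blaschke subsequence $c$ such that
\[
\sup_{\zeta\in\T}\ \sum_{z\in c\cap\Gamma_\alpha(\zeta)}\frac1{\psi(z)}<\infty.
\]
\end{enumerate}
\end{theorem}

Taking $\psi=\psi_g$ solves the problem of Pau and Thomas. Part (2) says that uniqueness always comes from a non-Blaschke subsequence on which the series of Theorem B converges, uniformly, along each Stolz angle.

Neither condition can be omitted in part (1). For \eqref{P}, take $\psi\equiv1$ on a separated sequence. For \eqref{S}, let $B$ be the Blaschke product with zeros $1-2^{-j}$, and put $2^j$ points so close to the $j$-th zero that $\psi:=\log(1/|B|)$ exceeds $4^j$ there.

Theorem \ref{main} will follow from an estimate which also covers finite sets and sets that accumulate inside the disk. Put
\begin{gather*}
\calh(E,\psi):=\{f\in H^\infty:\|f\|_\infty\le1,\ |f|\le e^{-\psi}\text{ on }E\},\\
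M(E,\psi):=\sup_{f\in\calh(E,\psi)}\ \max_{|z|\le1/2}|f(z)|.
\end{gather*}

\begin{definition}
A finite set $F\subset E$ is \emph{admissible} if it satisfies \eqref{P} and \eqref{S} with $K=2$. We set
\[
\capa(E,\psi):=\sup\Bigl\{\sum_{z\in F}d(z):F\subset E\text{ admissible}\Bigr\}.
\]
\end{definition}

\begin{theorem}\label{quant}
There is an absolute constant $C$ such that, for every $E\subset\D$ and every $\psi:E\to[1,\infty)$,
\begin{equation}\label{twosided}
C^{-1}\capa(E,\psi)\le\log\frac1{M(E,\psi)}\le C\capa(E,\psi).
\end{equation}
In particular, $\psi$ is essential on $E$ if and only if $\capa(E,\psi)=\infty$.
\end{theorem}

For constant $\psi$, estimating $M(E,\psi)$ is the stability problem studied by Trong and Truong \cite{TT} by means of weighted Blaschke products.

Next we find how much clustering the Stolz angle criterion tolerates. Given a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$, we say that $(a,\psi)$ has \emph{multiplicity at most $\omega$} if
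\[
\#\{w\in a:\rho(z,w)<1/2\}\le\omega(\psi(z))\qquad\text{for all }z\in a.
\]

\begin{theorem}\label{stolz}
\begin{enumerate}
\item Suppose that
\begin{equation}\label{omega}
\int_1^\infty\frac{\omega(t)}{t^2}\,dt<\infty.
\end{equation}
If $(a,\psi)$ has multiplicity at most $\omega$, then Theorem \ref{main} (1) holds with \eqref{G} in place of \eqref{P}, for any $\alpha>0$.
\item If \eqref{omega} fails, there is a pair $(a,\psi_g)$ of multiplicity at most $\omega$ such that $a$ is non-Blaschke and satisfies \eqref{S} and \eqref{G} for every $\alpha$, while $\psi_g$ is not essential on $a$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} (2) is the case of a constant $\omega$ in part (1). For separated sequences one can also dispense with the search for a subsequence: Theorem \ref{algo} in Section \ref{dyadic} computes $\log(1/M)$, up to constants, by an explicit recursion. We have no such recursion for general sets. The relation with Theorem C is discussed in Section \ref{comparison}.

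\section{Reduction to harmonic functions}

We write $X\lesssim Y$ for $X\le CY$, with $C$ absolute unless otherwise stated, and $X\asymp Y$ if also $Y\lesssim X$. Let $P_z(\zeta):=(1-|z|^2)/|\zeta-z|^2$ and $P[\mu](z):=\int P_z\,d\mu$. Then $k_z\le d(z)P_z\le2k_z$.

Recall from \cite{Ga} that $\rho$ is a metric, that
\begin{equation}\label{rho}
1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},
\end{equation}
and that $h(z)\le\frac{1+\rho(z,w)}{1-\rho(z,w)}h(w)$ for harmonic $h\ge0$ (Harnack's inequality). We have $d(z)\asymp d(w)$ when $\rho(z,w)$ stays away from $1$. Since $k_z=P_z\cdot\min_{\T}P_z$, Harnack's inequality gives
\begin{equation}\label{kcomp}
k_z\le\tfrac54k_w\qquad\text{if }\rho(z,w)\le1/20.
\end{equation}

If $f\not\equiv0$ and $\|f\|_\infty\le1$, then
\[
\log\frac1{|f(z)|}=h(z)+\sum_j\log\frac1{\rho(z,b_j)},
\]
where $h\ge0$ is harmonic and the $b_j$ are the zeros of $f$, repeated according to multiplicity. We set
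\[
T(f):=h(0)+\sum_jd(b_j)<\infty.
\]
The following lemma is known; compare \cite[p.~124]{NPT} and \cite[Section 3]{BNT}.

\begin{lemma}\label{far}
For such a function $f$,
\begin{equation}\label{Tf}
\frac{T(f)}6\le-\log\max_{|z|\le1/2}|f(z)|\le2T(f).
\end{equation}
Moreover, there is a harmonic function $H\ge0$ with $H(0)\le4T(f)$ and
\[
\log\frac1{|f(z)|}\le H(z)+\sum_j\log^+\frac1{4\rho(z,b_j)},\qquad z\in\D.
\]
\end{lemma}

\begin{proof}
For $|z|\le1/2$ we have $h(z)\ge h(0)/3$ and, by \eqref{rho},
\[
\log\frac1{\rho(z,b)}\ge\frac{1-\rho(z,b)^2}2\ge\frac{d(b)}6.
\]
On the other hand, the mean of $\log(1/\rho(\cdot,b))$ over the circle $|z|=1/2$ is $-\log\max(|b|,1/2)\le2d(b)$. This proves \eqref{Tf}. Finally,
\[
\min\Bigl(\log\frac1{\rho(z,b)},\log4\Bigr)\le2\bigl(1-\rho(z,b)^2\bigr)\le4d(b)\operatorname{Re}\frac{1+\bar bz}{1-\bar bz}.
\]
We obtain $H$ by adding to $h$ the last expression for each $b=b_j$.
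\end{proof}

The next lemma shows that, on a set satisfying \eqref{S}, each zero of $f$ can account for only a bounded number of small values.

\begin{lemma}\label{match}
Let $F$ be a finite set satisfying \eqref{S}, and let $f\in\calh(F,\psi)$, $f\not\equiv0$. There are a subset $F'\subset F$ and a harmonic function $H\ge0$ such that $H\ge\psi$ on $F\setminus F'$ and
\[
H(0)+\sum_{z\in F'}d(z)\le C(K)\,T(f).
\]
\end{lemma}

\begin{proof}
We may assume that $K$ is an integer. Let $H$ be the function given by Lemma \ref{far} for $f^{K+1}$, and let $b_1,b_2,\dots$ be the zeros of $f^{K+1}$. We go through them in order. At step $j$, if some unmarked point of $F$ is at $\rho$-distance less than $1/4$ from $b_j$, we mark a nearest such point and call it $w_j$. Let $F'$ be the set of marked points. Since $d(w_j)\asymp d(b_j)$ and $T(f^{K+1})=(K+1)T(f)$, the stated bound holds.

Let $z\in F\setminus F'$. If $\rho(z,b_j)<1/4$, then $w_j$ is defined, $w_j\ne z$, and $\rho(w_j,b_j)\le\rho(z,b_j)$. Thus $\rho(z,w_j)\le2\rho(z,b_j)$, and so
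\[
\log^+\frac1{4\rho(z,b_j)}\le\ell(z,w_j).
\]
The points $w_j$ are distinct. Hence Lemma \ref{far} and \eqref{S} give $(K+1)\psi(z)\le H(z)+K\psi(z)$.
\end{proof}

\section{Proof of the sufficient condition}

Let $F$ be a finite set satisfying \eqref{P} and \eqref{S}, and let $f\in\calh(F,\psi)$, $f\not\equiv0$. Take $F'$ and $H=P[\mu]$ from Lemma \ref{match}. Then
\[
\sum_{z\in F\setminus F'}d(z)\le\sum_{z\in F}\frac{d(z)H(z)}{\psi(z)}
\le2\int\sum_{z\in F}\frac{k_z}{\psi(z)}\,d\mu\le2KH(0).
\]
Therefore
\begin{equation}\label{suff}
\sum_{z\in F}d(z)\le C'(K)\,T(f).
\end{equation}
With \eqref{Tf}, this is the first inequality in \eqref{twosided}. Now let $c\subset a$ satisfy \eqref{P} and \eqref{S}, and suppose that $\psi$ is not essential on $a$. Applying \eqref{suff} to all finite subsets of $c$, we see that $c$ is Blaschke. This proves sufficiency in Theorem \ref{main} (1).\qed

\section{Duality and selection}

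For the converse we need two statements about finite families of points $z_1,\dots,z_p\in\D$, which need not be distinct. The first is a variant of the duality in \cite{HMNT}. Here the harmonic function may fail to reach the height $\lambda_i$ at $z_i$, at a cost $v_i$.

\begin{lemma}\label{dual}
Given $\lambda_i>0$ and $v_i>0$, let
\[
V:=\max\Bigl\{\sum_it_iv_i:\ 0\le t_i\le1,\ \sum_i\frac{t_iv_i}{\lambda_i}P_{z_i}\le1\text{ on }\T\Bigr\}.
\]
There is a harmonic function $h\ge0$ such that
\[
h(0)\le2V,\qquad\sum_{i:\,h(z_i)<\lambda_i}v_i\le2V.
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]^p$ and a positive measure $\mu$ on $\T$ of mass at most $V$, put
\[
\Phi(\mu,t):=\sum_it_iv_i\Bigl(1-\frac{P[\mu](z_i)}{\lambda_i}\Bigr).
\]
Fix $t$, and let $s$ be the maximum on $\T$ of $\sum_it_iv_iP_{z_i}/\lambda_i$, attained at $\zeta$. By the definition of $V$, we have $\sum_it_iv_i\le V\max(1,s)$. So $\Phi(V\delta_\zeta,t)\le V\max(1,s)-Vs\le V$.

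The vectors $(P[\mu](z_i))_i$ form a compact convex subset of $\mathbb R^p$, and $\Phi$ is affine in this vector and in $t$. By von Neumann's minimax theorem, there is a single $\mu$ with $\Phi(\mu,t)\le V$ for all $t$, that is,
\[
\sum_iv_i\bigl(1-P[\mu](z_i)/\lambda_i\bigr)^+\le V.
\]
Take $h=2P[\mu]$.
\end{proof}

The second statement replaces the weights $t_i$ by zeros and ones. We use random sampling followed by deletion, a standard device in combinatorics \cite{AS}. The deletion is carried out separately for each dyadic piece of the kernel.

\begin{lemma}\label{select}
Let $\beta_i,t_i\in[0,1]$ and $v_i\ge0$, and suppose that $\sum_it_i\beta_ik_{z_i}\le1$ on $\T$. There is a set of indices $R$ such that
\[
\sum_{i\in R}\beta_ik_{z_i}\le\frac85\ \text{ on }\T,\qquad\sum_{i\in R}v_i\gtrsim\sum_it_iv_i.
\]
\end{lemma}

\begin{proof}
Order the points so that $d(z_1)\ge\dots\ge d(z_p)$. For $m\ge1$, let
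\[
B_{i,m}:=\{\zeta\in\T:|\zeta-z_i|\le2^md(z_i)\},\qquad
\tau_m:=\sum_it_i\beta_i\chi_{B_{i,m}}.
\]
If $m_0$ is the first $m$ with $\zeta\in B_{i,m}$, then $4^{-m_0}\le k_{z_i}(\zeta)\le4^{1-m_0}$. Hence
\begin{equation}\label{layers}
k_{z_i}\le3\sum_{m\ge1}4^{-m}\chi_{B_{i,m}}\le4k_{z_i},\qquad
3\sum_{m\ge1}4^{-m}\tau_m\le4,\qquad\tau_m\le4^m.
\end{equation}

Let $\eps=10^{-4}$. Let $\xi_i$ be independent random variables, equal to $1$ with probability $\eps t_i$ and to $0$ otherwise. Put
\[
X_{i,m}:=\sum_{j<i:\ B_{j,m}\cap B_{i,m}\ne\emptyset}\beta_j\xi_j.
\]
For each $j$ in this sum, the triangle inequality gives $B_{i,m}\subset B_{j,m+2}$. Since $\beta_j\le1$, we get
\begin{equation}\label{var}
\operatorname{Var}X_{i,m}\le\Ex X_{i,m}\le\eps\tau_{m+2}(\zeta)\le16\eps4^m
\qquad\text{for every }\zeta\in B_{i,m}.
\end{equation}
Define
\[
R:=\{i:\ \xi_i=1,\text{ and }X_{i,m}\le\Ex X_{i,m}+3^m/18\text{ for all }m\ge1\}.
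\]
For a given $i$, Chebyshev's inequality shows that the second requirement fails with probability at most $18^2\cdot16\eps\sum_{m\ge1}(4/9)^m<1/2$. That requirement is independent of $\xi_i$, so $i\in R$ with probability at least $\eps t_i/2$. We can therefore fix an outcome for which $\sum_{i\in R}v_i\ge\frac\eps2\sum_it_iv_i$.

Given $\zeta$ and $m$, consider the largest $i\in R$ with $\zeta\in B_{i,m}$, if there is one. By \eqref{var},
\[
\sum_{j\in R}\beta_j\chi_{B_{j,m}}(\zeta)\le1+X_{i,m}\le1+\eps\tau_{m+2}(\zeta)+\frac{3^m}{18}.
\]
The final bound is trivial if there is no such $i$. Multiply by $3\cdot4^{-m}$ and sum over $m$. By \eqref{layers}, we obtain $\sum_{j\in R}\beta_jk_{z_j}\le1+64\eps+\frac12<\frac85$.
\end{proof}

\section{Proof of the necessary condition}

We first measure what a given number of zeros can achieve locally. A related extremal problem on Whitney squares was used by Massaneda and Thomas \cite{MT} in the study of sampling. We use the classical device of weighted Fekete points (see \cite{ST}), which gives at once a set of zeros and a set satisfying \eqref{S}.

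\begin{lemma}\label{fekete}
Let $Q\subset\D$ be a nonempty finite set, and $\psi\ge1$ on $Q$. There are an integer $N\ge2$, real numbers $\lambda_1,\dots,\lambda_N$, and subsets $Z_n$, $F_n$ of $Q$ with the following properties.
\begin{enumerate}
\item $\lambda_n\ge n$ for $n<N$, and $\lambda_N<N$.
\item For $n\le N$, the set $Z_n$ has $n-1$ points, and
\[
\psi(z)\le\lambda_n+\sum_{w\in Z_n}\log\frac1{\rho(z,w)},\qquad z\in Q.
\]
\item For $n<N$, the set $F_n$ has $n$ points, and
\[
\psi(z)\ge\lambda_n+\sum_{w\in F_n\setminus\{z\}}\ell(z,w),\qquad z\in F_n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\#Q$. For $1\le n\le q$, let $F_n$ maximize
\[
W(F):=\sum_{z\in F}\psi(z)-\frac12\sum_{z,w\in F,\ z\ne w}\ell(z,w)
\]
among the subsets of $Q$ with $n$ points. Let $\lambda_n$ be the minimum over $z\in F_n$ of $\psi(z)-\sum_{w\in F_n\setminus\{z\}}\ell(z,w)$. Then (3) holds.

Let $Z_n$ be $F_n$ with a point of minimum removed, so that $W(F_n)=W(Z_n)+\lambda_n$. For $z\in Q\setminus Z_n$, the inequality $W(Z_n\cup\{z\})\le W(F_n)$ reads $\psi(z)-\sum_{w\in Z_n}\ell(z,w)\le\lambda_n$. This implies (2), which is trivial for $z\in Z_n$.

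Finally, put $\lambda_{q+1}=0$ and $Z_{q+1}=Q$, and let $N$ be the first $n$ with $\lambda_n<n$. Since $\lambda_1=\max_Q\psi\ge1$, we have $N\ge2$.
\end{proof}

\begin{proof}[Proof of the second inequality in Theorem \ref{quant}]
Suppose first that $E$ is finite and nonempty. Choose a maximal subset of $E$ whose points are at mutual $\rho$-distances at least $1/20$. Partition $E$ into cells $Q$, each containing one of the chosen points $z_Q$, so that $\rho(z,z_Q)<1/20$ for $z\in Q$.

Each $z_Q$ is within distance $3/5$ of a bounded number of the others. We can therefore colour the cells, with an absolute number of colours, so that the centres of two cells of the same colour are at distance at least $3/5$. Then $\ell(z,w)=0$ when $z$ and $w$ lie in different cells of the same colour.

Apply Lemma \ref{fekete} to each cell, and denote the resulting objects by $N_Q$, $\lambda_{Q,n}$, $Z_{Q,n}$, $F_{Q,n}$. Let $\mathcal I$ be the set of pairs $(Q,n)$ with $n\in\{1,2,4,\dots\}$ and $n<N_Q$. To $i=(Q,n)\in\mathcal I$ we attach
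\[
z_i:=z_Q,\qquad\lambda_i:=\lambda_{Q,n},\qquad v_i:=n\,d(z_Q),\qquad\beta_i:=n/\lambda_{Q,n}\le1.
\]
Let $V$ and $h$ be given by Lemma \ref{dual}. We shall construct a nontrivial $f\in\calh(E,\psi)$ with $T(f)\lesssim V$, and an admissible set $F$ with $\sum_{z\in F}d(z)\gtrsim V$.

\smallskip
\emph{The function.} For each cell $Q$, let $\sigma_Q$ be the sum of those $n$ for which $(Q,n)\in\mathcal I$ and $h(z_Q)<\lambda_{Q,n}$. By Lemma \ref{dual}, $\sum_Q\sigma_Qd(z_Q)\le2V$. We place at most $3\sigma_Q$ zeros in $Q$, as follows.

Suppose that $h(z_Q)\ge\lambda_{Q,n}$ for some $(Q,n)\in\mathcal I$, and take the least such $n$. All smaller powers of $2$ contribute to $\sigma_Q$, so $\sigma_Q\ge n-1$. We place zeros at the points of $Z_{Q,n}$. By Harnack's inequality, $2h\ge\lambda_{Q,n}$ on $Q$.

Otherwise, $\sigma_Q$ is the sum of all powers of $2$ less than $N_Q$, so $\sigma_Q\ge N_Q-1$. We place zeros at the points of $Z_{Q,N_Q}$, and $N_Q$ further zeros at $z_Q$. This makes $2N_Q-1\le3\sigma_Q$ zeros. On $Q$ we have $N_Q\log(1/\rho(\cdot,z_Q))\ge N_Q>\lambda_{Q,N_Q}$.

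Let $B$ be the finite Blaschke product with all these zeros, and let $f:=B\exp(-2h-2i\tilde h)$, where $\tilde h$ is a harmonic conjugate of $h$. In both cases, Lemma \ref{fekete} (2) gives $|f|\le e^{-\psi}$ on $Q$. Moreover,
\[
T(f)\lesssim h(0)+\sum_Q\sigma_Qd(z_Q)\lesssim V.
\]

\smallskip
\emph{The admissible set.} Let $\{t_i\}$ be extremal in the definition of $V$. Since $\beta_ik_{z_i}\le v_iP_{z_i}/\lambda_i$, Lemma \ref{select} applies. It gives $R\subset\mathcal I$ with $\sum_R\beta_ik_{z_i}\le8/5$ and $\sum_Rv_i\gtrsim V$.

For each $Q$, keep in $R$ only the pair $(Q,n)$ with the largest $n$. This loses at most half of $\sum_Rv_i$. Then keep only the cells of the colour that contributes most. The remaining set $R'$ still satisfies $\sum_{R'}v_i\gtrsim V$. Put
\[
F:=\bigcup_{(Q,n)\in R'}F_{Q,n},\qquad\text{so that}\quad\sum_{z\in F}d(z)\gtrsim V.
\]
By the colouring and Lemma \ref{fekete} (3), $F$ satisfies \eqref{S} with $K=1$. The same lemma gives $\psi\ge\lambda_{Q,n}$ on $F_{Q,n}$. So, by \eqref{kcomp},
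\[
\sum_{z\in F}\frac{k_z}{\psi(z)}\le\frac54\sum_{(Q,n)\in R'}\frac n{\lambda_{Q,n}}k_{z_Q}\le2.
\]
Thus $F$ is admissible, and $T(f)\lesssim\capa(E,\psi)$. By \eqref{Tf}, the inequality holds for finite $E$.

\smallskip
Now let $E$ be arbitrary, with $\capa(E,\psi)<\infty$. For each finite $E'\subset E$, the set
\[
\Bigl\{f\in\calh(E',\psi):\max_{|z|\le1/2}|f(z)|\ge e^{-C\capa(E,\psi)}\Bigr\}
\]
is nonempty by the above, and compact for locally uniform convergence. These sets decrease as $E'$ increases, so they have a common element. It belongs to $\calh(E,\psi)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main} (1)]
Let $\psi$ be essential on $a$. We choose finite sets $F_1,F_2,\dots$ inductively. Let $E_m$ consist of the points $z\in a$ with $\psi(z)\ge2^m$ which are at $\rho$-distance at least $1/2$ from $F_1\cup\dots\cup F_{m-1}$. It is obtained from $a$ by removing a finite set and a set where $\psi$ is bounded. Hence $2^{-m}\psi$ is essential on $E_m$, and it is at least $1$ there.

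By Theorem \ref{quant}, there is a set $F_m\subset E_m$, admissible for $2^{-m}\psi$, with $\sum_{z\in F_m}d(z)\ge1$. The union $c$ of the $F_m$ is non-Blaschke, and satisfies \eqref{P} and \eqref{S} with $K=2$.
\end{proof}

\section{Stolz angles}

In this section, each point $z$ under consideration comes with an arc $I_z\subset\T$ such that, for some fixed $A\ge1$,
\begin{equation}\label{arcs}
|I_z|\ge d(z)/A,\qquad|\zeta-z|\le A\,d(z)\ \text{ for }\zeta\in I_z.
\end{equation}
The main example is $I_z=\{\zeta:z\in\Gamma_\alpha(\zeta)\}$.

A Poisson integral $P[\mu](z)$ can be much larger than $\mu(I_z)/|I_z|$. The next lemma shows that the points where this happens are few enough to be handled by a Blaschke product.

\begin{lemma}\label{tails}
There is $\eta=\eta(A)>0$ with the following property. Let $\omega$ satisfy \eqref{omega}, let $H=P[\mu]$ with $\mu\ge0$, and let $S$ be a finite set such that, for all $z\in S$,
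\begin{gather*}
H(z)\ge1,\qquad\mu(I_z)\le\eta\,d(z)H(z),\\
\#\{w\in S:\rho(z,w)<1/2\}\le\omega(H(z)).
\end{gather*}
Then $\sum_{z\in S}d(z)\le C(A,\omega)H(0)$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $A$ and $\omega$. Replacing $\omega(t)$ by $\int_t^{t+1}\omega$, we may assume that $\omega$ is continuous.

We first show that $H$ oscillates near each $z\in S$. Let $\xi$ be the midpoint of $I_z$ (any point, if $I_z=\T$), and let $z':=(1-\eps d(z))\xi$ with $0<\eps<1$. Then $|z-z'|\le(A+1)d(z)$. For $\zeta\notin I_z$,
\[
|\zeta-z'|\ge\tfrac12|\zeta-\xi|\ge\frac{d(z)}{2\pi A},
\]
and so $|\zeta-z|\le A_1|\zeta-z'|$, where $A_1:=1+2\pi A(A+1)$. Thus $P_{z'}\le2\eps A_1^2P_z$ outside $I_z$, while $P_{z'}\le2/(\eps d(z))$ everywhere. Taking $\eps=1/(8A_1^2)$ and $\eta=\eps/8$, we obtain
\[
H(z')\le\bigl(2\eps A_1^2+2\eta/\eps\bigr)H(z)=\tfrac12H(z).
\]

Since $|1-\bar zz'|\le(A+3)d(z)$, formula \eqref{rho} gives $\rho(z,z')\le r$ for some $r=r(A)<1$. Let $\Delta_z:=\{w:\rho(z,w)<(1+r)/2\}$, and let $\lambda_2$ denote area measure. By the interior estimate for harmonic functions and the conformal invariance of the Dirichlet integral,
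\[
H(z)^2\le4|H(z)-H(z')|^2\lesssim\int_{\Delta_z}|\nabla H|^2\,d\lambda_2.
\]
On $\Delta_z$ we have $d(w)\asymp d(z)$ and $H(z)/C_1\le H(w)\le C_1H(z)$. As $H(z)\ge1$, it follows that
\begin{equation}\label{local}
d(z)\lesssim\int_{\Delta_z}\frac{|\nabla H(w)|^2}{(1+H(w))^2}\,d(w)\,d\lambda_2(w).
\end{equation}

Given $w$, cover $\Delta_w$ by a bounded number of open disks of $\rho$-radius $1/4$. If one of them contains a point $z\in S\cap\Delta_w$, then it contains at most $\omega(H(z))\le\omega(C_1H(w))$ points of $S$. So $w$ belongs to at most $C\omega(C_1H(w))$ of the disks $\Delta_z$, $z\in S$. Summing \eqref{local}, we get
\[
\sum_{z\in S}d(z)\lesssim\int_\D\gamma(H)|\nabla H|^2\log\frac1{|w|}\,d\lambda_2(w),
\qquad\gamma(t):=\frac{\omega(C_1t)}{(1+t)^2}.
\]
By \eqref{omega}, $\gamma$ is integrable on $(0,\infty)$. The function $G(t):=\int_0^t\int_s^\infty\gamma(x)\,dx\,ds$ satisfies $0\le G(t)\le\|\gamma\|_1t$ and $\Delta(G\circ H)=-\gamma(H)|\nabla H|^2$. By Green's formula on the disks $|w|<R$, with $R\to1$, the last integral is at most $2\pi G(H(0))\lesssim H(0)$.
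\end{proof}

\begin{proposition}\label{weighted}
Let $\omega$ satisfy \eqref{omega}. Let $F$ be a finite set satisfying \eqref{S}, such that $(F,\psi)$ has multiplicity at most $\omega$. Suppose that weights $t_z\in[0,1]$ and arcs as in \eqref{arcs} satisfy
\[
\sum_{z\in F}\frac{t_z}{\psi(z)}\chi_{I_z}\le K\quad\text{on }\T.
\]
Then $\sum_{z\in F}t_zd(z)\le C(A,K,\omega)\,T(f)$ for every nontrivial $f\in\calh(F,\psi)$.
\end{proposition}

\begin{proof}
Take $F'$ and $H=P[\mu]$ from Lemma \ref{match}. Let $S$ be the set of $z\in F\setminus F'$ with $\mu(I_z)\le\eta d(z)H(z)$. Since $H\ge\psi\ge1$ on $S$, Lemma \ref{tails} applies. The contributions of $F'$ and $S$ are therefore bounded as required. At the other points,
\[
d(z)\le\frac{\mu(I_z)}{\eta H(z)}\le\frac{\mu(I_z)}{\eta\psi(z)},
\]
so their contribution is at most $K\mu(\T)/\eta=KH(0)/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stolz} (1) and Theorem \ref{main} (2)]
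Necessity follows from Theorem \ref{main} (1), because \eqref{P} implies \eqref{G}. Conversely, suppose that $c\subset a$ satisfies \eqref{S} and \eqref{G}, and that $\psi$ is not essential on $a$. Proposition \ref{weighted}, applied with $t_z=1$ to the finite subsets of $c$, shows that $c$ is Blaschke. If $a$ is separated, then \eqref{S} is automatic and $\omega$ can be taken constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stolz} (2)]
For $j\ge1$, let $n_j:=\min([\omega(4^j)],4^j)$. Since \eqref{omega} fails, $\sum_jn_j4^{-j}=\infty$. Choose $\theta_j\in(0,1]$ decreasing to $0$ so slowly that $\sum_j\theta_j^2n_j4^{-j}=\infty$. Put $x_j:=\theta_j4^{-j}$ and $y_j:=\theta_j^24^{-j}$, and let $a$ consist of the points
\[
z_{j,s}:=(1-y_j)\exp\bigl(i(x_j+sy_j/n_j)\bigr),\qquad0\le s<n_j.
\]
This sequence is non-Blaschke. Choose $g$ with $g(1-y_j)=\exp(-4^j)$, so that $\psi_g(z_{j,s})=4^j$.

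Since $y_{j+1}\le y_j/4$, points with different $j$ are at $\rho$-distance at least $3/5$. Hence the multiplicity is at most $\omega$. Next, $\rho(z_{j,s},z_{j,s'})\gtrsim|s-s'|/n_j$, so the sum in \eqref{S} at $z_{j,s}$ is at most
\[
2\sum_{l=1}^{n_j}\log\frac{Cn_j}l\lesssim n_j\le4^j.
\]
If $z_{j,s}\in\Gamma_\alpha(\zeta)$, then $|\zeta-e^{ix_j}|\le(\alpha+3)\theta_jx_j$. As $\theta_j\to0$ and $x_{j+1}\le x_j/4$, the arcs so defined are pairwise disjoint for $j\ge j_0(\alpha)$. Each $j$ contributes at most $n_j4^{-j}\le1$ to the sum in \eqref{G}, so \eqref{G} holds.

Finally, $|1-z_{j,s}|\le3x_j$, and so $P_{z_{j,s}}(1)\ge y_j/(9x_j^2)=4^j/9$. Thus $\exp\bigl(-9\frac{1+z}{1-z}\bigr)$ belongs to $\calh(a,\psi_g)$.
\end{proof}

\section{A dyadic algorithm}\label{dyadic}

For $n\ge0$ and $0\le k<2^n$, let $I_{n,k}:=\{e^{2\pi ix}:k\le2^nx<k+1\}$. Let $Q_{n,k}$ be the set of points $r\zeta$ of generation $n$ with $\zeta\in I_{n,k}$. In this section we take $I_z:=I_{n,k}$ for $z\in Q_{n,k}$. These arcs satisfy \eqref{arcs} with $A=1+4\pi$.

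Given $a$, $\psi$ and a depth $m\ge1$, we define nonincreasing step functions $u_{n,k}$ on $(0,\infty)$ by descending induction on $n$. We start from $u_{m,k}:=0$. For $n<m$, we obtain $u_{n,k}$ in three moves:
\begin{enumerate}
\item form the average $\frac12(u_{n+1,2k}+u_{n+1,2k+1})$;
\item for each $z\in a\cap Q_{n,k}$, adjoin a new step of height $\psi(z)$ and width $1/\psi(z)$;
\item arrange all the steps in order of decreasing height.
\end{enumerate}
Put $U_m:=\int_0^1u_{0,0}(s)\,ds$.

\begin{theorem}\label{algo}
Let $a$ be separated. Then $\{U_m\}$ is nondecreasing, and
\[
\log\frac1{M(a,\psi)}\asymp\lim_{m\to\infty}U_m,
\]
with constants depending only on the separation constant. In particular, $\psi$ is essential on $a$ if and only if $U_m\to\infty$.
\end{theorem}

\begin{proof}
We claim that, for $s\ge0$,
\begin{equation}\label{dp}
\int_0^su_{n,k}=\max\Bigl\{\sum_zt_z\frac{|I_z|}{|I_{n,k}|}:\ 0\le t_z\le1,\ \sum_z\frac{t_z}{\psi(z)}\chi_{I_z}\le s\Bigr\},
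\end{equation}
where $z$ runs over the points of $a$ of generation less than $m$ with $I_z\subset I_{n,k}$. This is clear for $n=m$. Assume it for $n+1$, and write $s_z:=t_z/\psi(z)$ for $z\in a\cap Q_{n,k}$. Once these numbers are fixed, each half of $I_{n,k}$ is subject to the same constraint, with $s':=s-\sum s_z$ in place of $s$. So the right side of \eqref{dp} is the maximum of
\[
\sum_{z\in a\cap Q_{n,k}}s_z\psi(z)+\int_0^{s'}\tfrac12(u_{n+1,2k}+u_{n+1,2k+1})
\]
over $0\le s_z\le1/\psi(z)$ and $s'\ge0$ with $s'+\sum s_z=s$. This is the largest area that can be cut from the steps in (1) and (2) with total width $s$. It equals $\int_0^su_{n,k}$, which proves the claim.

By \eqref{dp}, $U_m$ is nondecreasing. Proposition \ref{weighted} and \eqref{Tf} give $U_m\lesssim\log(1/M(a,\psi))$. Conversely, let $F$ be admissible. Since $k_z\ge A^{-2}$ on $I_z$, the weights $t_z=\chi_F(z)/(2A^2)$ are allowed in \eqref{dp} for $n=0$, $s=1$ and $m$ large. Hence $\capa(a,\psi)\lesssim\lim_mU_m$, and Theorem \ref{quant} completes the proof.
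\end{proof}

\section{Comparison with conditions on the counting function}\label{comparison}

We first recover the uniqueness statements in Theorem C. The converse statements there consist in exhibiting one suitable sequence in each class, and we do not repeat those constructions.

Let $a$ be separated. There is an integer $N$ such that each $\Gamma_\alpha(\zeta)$ contains at most $N$ points of $a$ of any one generation. Put $L:=N+2$.

\begin{corollary}\label{classes}
Suppose that there are numbers $\tau_n\in[0,1]$ with
\[
\sum_{n\ge1}\frac{\tau_n}{\tg(n)}<\infty,\qquad\sum_{n\ge1}\tau_nm_a(Ln)=\infty.
\]
Then $\psi_g$ is essential on $a$.
\end{corollary}

\begin{proof}
Here $I_z=\{\zeta:z\in\Gamma_\alpha(\zeta)\}$. We construct disjoint finite sets $c_n\subset a$, where $c_n$ consists of points of generation at least $n$. The arcs $I_z$, $z\in c_n$, will cover a set of length at least $m_a(Ln)/2$, and no point more than twice.

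Suppose that $c_1,\dots,c_{n-1}$ have been chosen. If $\phi_a(\zeta)\ge Ln$, then $\Gamma_\alpha(\zeta)$ contains a point of $a$ of generation at least $n$ which has not been used, because $Ln>Nn+2(n-1)$. So the arcs of such points cover $\{\phi_a\ge Ln\}$. Take a minimal finite subfamily whose union has length at least $m_a(Ln)/2$. Among three arcs with a common point, one is contained in the union of the other two, so this subfamily has the required property.

Put $t_z:=\tau_n$ for $z\in c_n$. Since $\psi_g\ge\tg(n)$ on $c_n$, we have
\[
\sum_z\frac{t_z}{\psi_g(z)}\chi_{I_z}\le2\sum_n\frac{\tau_n}{\tg(n)}<\infty,
\]
whereas $\sum_zt_z|I_z|=\infty$. As $|I_z|\le C(\alpha)d(z)$, Proposition \ref{weighted}, applied to finite unions of the $c_n$, gives the conclusion.
\end{proof}

For Theorem C (1), take $\tau_n=w_n/w_0$. The sequence $w_nm_a(n)$ is nonincreasing, so $\sum_nw_nm_a(Ln)\ge\sum_nw_{Ln}m_a(Ln)=\infty$.

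For Theorem C (2), the hypothesis implies that, for every $i$, the sum of $v_n$ over $\{n:\tg([n/L])v_n>2^i\}$ diverges. By monotonicity, so does the sum of $v_{Ln}$ over $\{n\ge1:\tg(n)v_{Ln}>2^i\}$. Choose a finite subset $J_i$ of the latter set, disjoint from the preceding ones, with $1\le\sum_{n\in J_i}v_{Ln}\le1+v_0$. Then $\sum_{n\in J_i}1/\tg(n)\le(1+v_0)2^{-i}$, and we take for $\tau$ the characteristic function of $\bigcup_iJ_i$.

\medskip
We end with an example. It shows that the order of magnitude of $m_a$ and the number of points in each generation, even taken together, do not determine the essential minorants of $a$.

Let $\alpha=4$, and let $p_{n,k}$ be the point of modulus $1-2^{-n}$ on the radius through the midpoint of $I_{n,k}$. It lies in $\Gamma_\alpha(\zeta)$ for all $\zeta\in I_{n,k}$. For $j\ge1$, let $K_j$ be a union of arcs $I_{2^j,k}$ with $|K_j|=2\pi2^{-j}$, and put
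\[
a:=\{p_{n,k}:\ j\ge1,\ 2^j\le n<2^{j+1},\ I_{n,k}\subset K_j\}.
\]
This sequence is separated and non-Blaschke, with $2^{n-j}$ points of generation $n$. We have $\phi_a\ge2^j$ on $K_j$. If $\phi_a(\zeta)>N2^j$, then $\zeta$ lies in a fixed dilate of one of the arcs forming $K_i$, for some $i\ge j$. Hence $m_a(n)\asymp1/n$, whatever the choice of the sets $K_j$.

Take $g(r)=\min(1-r,1/e)$, so that $\psi_g(p_{n,k})=n\log2$ on $a$.

First let $K_j=I_{j,1}$. These arcs are disjoint, so the sum of $\chi_{I_{n,k}}/\psi_g(p_{n,k})$ over $a$ is at most $1/\log2$. By Proposition \ref{weighted}, $\psi_g$ is essential on $a$.

Next let $K_j$ be the set of $e^{2\pi ix}$ such that the binary digits of $x$ of ranks $2,4,\dots,2^j$ vanish. This is a Cantor construction of the kind used in \cite{LS} and \cite{PT}. Let $\mu$ be the distribution of $e^{2\pi ix}$ when the digits of ranks $2^i$, $i\ge1$, vanish and the others are independent fair bits. For $p_{n,k}\in a$ we have $\mu(I_{n,k})=2^{j-n}$, whence $P[\mu](p_{n,k})\gtrsim2^j>n/2$. So $\psi_g$ has a harmonic majorant on $a$, and is not essential.

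\end{document}
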